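\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\crit}{{2^\star}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\title[Multi-bubble nodal blow-up and the Weyl tensor]{Multi-bubble nodal blow-up and the Weyl tensor for asymptotically critical Schr\"odinger-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

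\begin{abstract}
We consider energy-bounded sequences of solutions, of arbitrary sign, of
$$\Delta_g u_k+h_ku_k=|u_k|^{p_k-2}u_k$$
on a closed $n$-manifold, with $p_k$ tending to the critical exponent. Premoselli and Robert found a necessary condition, involving the Weyl tensor, for blow-up with a single bubble. For $n\ge7$ we prove a balance law that holds for every blow-up configuration, and we deduce a compactness theorem on arbitrary closed manifolds. We also show that the Weyl term does create blow-up. For $n\ge 7$, all potentials below the Yamabe potential are stable if and only if $g$ is locally conformally flat, and on some Berger spheres no potential is stable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

Let $(M^n,g)$, $n\ge5$, be a closed connected Riemannian manifold, with scalar curvature $S_g$ and with Weyl tensor $W_x$ at $x\in M$. This paper is about sequences of solutions $u_k\in C^2(M)$, allowed to change sign, of
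\begin{equation}\label{eq}
\Delta_gu_k+h_ku_k=|u_k|^{p_k-2}u_k\quad\text{in }M.
\end{equation}
Here $\Delta_g=-\dive_g\nabla$, $p_k=\crit-\ve_k$, $\crit=\frac{2n}{n-2}$, and
\begin{equation}\label{hyp}
h_k\to h\ \text{ in }C^1(M),\qquad 0\le\ve_k\to0,\qquad \sup_k\|u_k\|_{H^1}<\infty.
\end{equation}
Such sequences lose compactness through bubbles \cite{Struwe}. Let $\xi$ be the Euclidean metric and let
$$\Sigma=\big\{V\in D^{1,2}(\R^n)\setminus\{0\}:\ \Delta_\xi V=|V|^{\crit-2}V\big\}.$$
The \emph{bubble} with profile $V\in\Sigma$, centers $x_k\to x$ and radii $\mu_k\to0$ is
$$B_k=\chi(d_g(x_k,\cdot))\,\mu_k^{-\frac{n-2}2}V\big(\mu_k^{-1}\exp_{x_k}^{-1}(\cdot)\big).$$
In this formula $\chi$ is a fixed cutoff, and a local orthonormal frame identifies the tangent spaces near $x$ with $\R^n$. Along a subsequence (see Section \ref{sec:apriori}),
\begin{equation}\label{dec}
u_k=u_0+\sum_{i=1}^Na_iB^i_k+o(1)\ \text{ in }L^\crit(M),\qquad a_i=\lim_{k\to\infty}(\mu_k^i)^{-\frac{(n-2)^2}8\ve_k}\in[1,\infty).
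\end{equation}
The function $u_0$ is the weak limit, the bubble $B_k^i$ has profile $V_i$, centers $x_k^i$ and radii $\mu_k^i$, and
\begin{equation}\label{orth}
\frac{\mu_k^i}{\mu_k^j}+\frac{\mu_k^j}{\mu_k^i}+\frac{d_g(x_k^i,x_k^j)^2}{\mu_k^i\mu_k^j}\to\infty\quad\text{for }i\ne j.
\end{equation}
The limits of the centers are the \emph{blow-up points}.

Our sign convention is that $\mathrm{Rm}(X,Y,X,Y)$ is the sectional curvature when $X,Y$ are orthonormal. We set
$$c_n=\frac{n-2}{4(n-1)},\qquad \gamma_n=\frac{(n-2)^2}{4n},\qquad \vp=h-c_nS_g,$$
and for $V\in\Sigma$ we define
$$Q(W,V)=\frac13\int_{\R^n}W(y,\nabla V,y,\nabla V)\,dy,\qquad F_x(V)=\vp(x)\int_{\R^n}V^2dy+Q(W_x,V).$$
Premoselli and Robert \cite[Theorem 1.1]{PR} treated the case where $\Delta_g+h$ is coercive, $u_0=0$ and $N=1$. They proved that $F_{x_0}(V)=\gamma_n\Lambda\int|V|^\crit$ at the blow-up point $x_0$, with $\Lambda=\lim\ve_k/\mu_k^2$. In their notation, $Q(W_{x_0},V)=\gamma_n(\int|V|^\crit)\,\mathrm{Weyl}_g\otimes B$. Our first theorem removes these three assumptions when $n\ge7$.

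\begin{theo}\label{th:balance}
Let $n\ge7$, let $(u_k)$ satisfy \eqref{eq}--\eqref{dec}, and let $x_0$ be a blow-up point. Set $I=\{i:x_k^i\to x_0\}$ and $\mu_k=\max_{i\in I}\mu_k^i$. Pass to a subsequence along which $\mu_k^i/\mu_k\to\theta_i\in[0,1]$ for $i\in I$. Then $\Lambda=\lim\ve_k/\mu_k^2$ exists and is finite, $a_i=1$ whenever $\theta_i>0$, and
\begin{equation}\label{balance}
\sum_{i\in I}\theta_i^2\,F_{x_0}(V_i)=\gamma_n\Lambda\sum_{i\in I}a_i^2\int_{\R^n}|V_i|^\crit dy.
\end{equation}
The same holds for $n\in\{5,6\}$ if $u_0=0$, $\Delta_g+h$ is injective and $\mu_k=\max_{1\le i\le N}\mu_k^i$.
\end{theo}

Towers, clusters and degenerate profiles are all allowed, and the interactions between bubbles leave no trace in \eqref{balance}. The assumption $u_0=0$ cannot be dropped when $n\in\{5,6\}$, by the examples of Premoselli and V\'etois \cite{PV}.

For positive solutions, conditions of this kind go back to Druet \cite{Druet}. For nodal solutions with several bubbles, the closest results assume that the geometry is flat or locally conformally flat. They are due to Devillanova--Solimini \cite{DS}, V\'etois \cite{Vetois}, Premoselli--V\'etois \cite{PV} (based on the pointwise theory of \cite{Pre}) and Carletti--Premoselli \cite{CP}. In that setting the Pohozaev identity is applied to an exact conformal vector field. In general there is no such field, and a cluster may be much wider than its bubbles. We build instead a field that is conformal to second order at all the centers simultaneously.

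\medskip\noindent Our second theorem shows that the Weyl term is not an artifact of the method. Let $V_0\in\Sigma$ be sign-changing and nondegenerate in the sense of \cite{DKM}. Such solutions exist for every $n\ge4$ by Musso--Wei \cite{MW}; see Section \ref{sec:euclid}. Let $\cO$ be the orbit of $V_0$ under the M\"obius group, and let
$$\sigma(W)=\max_{V\in\cO}\frac{Q(W,V)}{\int_{\R^n}V^2dy}.$$

\begin{theo}\label{th:exist}
Let $n\ge5$. There is $b=b(V_0)>0$ such that $\sigma(W)\ge b|W|$ for every Weyl tensor $W$. Let $h\in C^1(M)$ be such that $\Delta_g+h$ is injective, and set $\Phi(x)=\vp(x)+\sigma(W_x)$.
\begin{enumerate}
\item[(i)] If $\max_M\Phi>0$, then $\Delta_gu+hu=|u|^{\crit-2-\ve}u$ has a solution $u_\ve$ for every small $\ve>0$.
\item[(ii)] If $\Omega\subset M$ is open, $\max_{\overline\Omega}\Phi=0$ and $\Phi<0$ on $\partial\Omega$, then there are constants $t_\ve\to0$ such that $\Delta_gu+(h+t_\ve)u=|u|^{\crit-2}u$ has a solution $u_\ve$ for every small $\ve>0$.
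\end{enumerate}
In both cases these solutions can be chosen so that, along subsequences, $u_\ve=B_\ve+o(1)$ in $H^1(M)$, where $B_\ve$ is a bubble with profile in $\cO$ and radius comparable to $\sqrt\ve$.
\end{theo}

For example, (i) applies to $h=c_nS_g$ on every manifold that is not locally conformally flat and whose conformal Laplacian is injective. With the positive bubble, for which $Q=0$, subcritical blow-up was obtained by Micheletti--Pistoia--V\'etois \cite{MPV} at points where $\vp>0$. The idea of gluing a nodal profile is due to Deng--Musso--Wei \cite{DMW}. Their criterion contains no Weyl term (see also \cite[Section 6]{PR}), and we do not use it.

\subsection{Consequences for the stability of \eqref{eq}}

Call $h$ \emph{stable} if every sequence satisfying \eqref{eq} and \eqref{hyp} is precompact in $C^2(M)$. Call it \emph{critically stable} if this holds for the sequences with $p_k\equiv\crit$. On locally conformally flat manifolds of dimension $n\ge7$, compactness was proved in \cite{Vetois} when $\vp<0$, and critical stability in \cite{PV} when $\vp$ does not vanish. The question of what replaces these results on other manifolds is raised in \cite{PV}. Here is an answer.

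\begin{corol}\label{cor:compact}
Let $n\ge7$ and $E>0$. There is $C=C(n)$ such that a sequence satisfying \eqref{eq}, \eqref{hyp} and $\int_M|u_k|^{p_k}\le E$ is precompact in $C^2(M)$ in each of the following cases:
\begin{itemize}
\item $\vp(x)<-e^{CE}|W_x|$ for all $x\in M$;
\item $p_k\equiv\crit$ and $|\vp(x)|>e^{CE}|W_x|$ for all $x\in M$.
\end{itemize}
\end{corol}

Without a fixed energy level, the geometric assumption of \cite{Vetois,PV} turns out to be necessary.

\begin{corol}\label{cor:lcf}
Let $n\ge7$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(M,g)$ is locally conformally flat;
\item[(b)] every $h\in C^1(M)$ with $h<c_nS_g$ everywhere is stable;
\item[(c)] every $h\in C^1(M)$ with $h\ne c_nS_g$ everywhere is critically stable.
\end{enumerate}
\end{corol}

Premoselli and Robert \cite{PR} expected that no assumption on $h$ alone can ensure stability in general. We confirm this in each dimension $n\ge7$. Let $\sph^{2m+1}_\tau$ be the Berger sphere obtained from the round one by multiplying the length of the Hopf fibers by $\tau$.

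\begin{theo}\label{th:berger}
Let $m\ge3$ and $\tau>1$, and let $M$ be $\sph_\tau^{2m+1}$ or $\sph_\tau^{2m+1}\times\sph^1$. Then no $h\in C^1(M)$ is stable.
\end{theo}

On the round sphere every $h<c_nS_g$ is stable, while $\tau$ may be as close to $1$ as we wish. Theorem \ref{th:berger} also shows that the constant $e^{CE}$ in the first case of Corollary \ref{cor:compact} cannot be replaced by one that is independent of $E$.

It is natural to conjecture that no potential is stable on any manifold of dimension $n\ge 7$ that is not locally conformally flat. We do not prove this. It would follow from Theorem \ref{th:exist} if one had nondegenerate solutions with $b(V_0)$ arbitrarily large. The proof of Theorem \ref{th:berger} uses symmetry in place of nondegeneracy. The only statement that relies on \cite{MW} is the necessity of (a) in Corollary \ref{cor:lcf}. Dimensions $3$ and $4$ are not considered here.

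\medskip\noindent Section \ref{sec:euclid} collects facts about $\Sigma$. Section \ref{sec:riem} contains the Pohozaev identity, the construction of the vector fields and the study of $Q$. Pointwise estimates are proved in Section \ref{sec:apriori}. Theorems \ref{th:balance}, \ref{th:exist} and \ref{th:berger} are proved in Sections \ref{sec:balance}, \ref{sec:exist} and \ref{sec:berger} respectively.

\section{Finite-energy solutions in $\R^n$}\label{sec:euclid}

The M\"obius group acts on $\Sigma$ by isometries of $D^{1,2}(\R^n)$. Stereographic projection turns $V\in\Sigma$ into a $C^3$ function on $\sph^n$, so that (see \cite{DKM} and \cite[Section 2]{PR})
\begin{equation}\label{decay}
|\nabla^jV(y)|\le C_V(1+|y|)^{2-n-j},\qquad 0\le j\le3.
\end{equation}
In particular $F_x(V)$ is finite for $n\ge5$. By Sobolev's inequality, $\int|\nabla V|^2=\int|V|^\crit$ is bounded below on $\Sigma$ by a positive constant.

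The space
$$K_V=\{Z\in D^{1,2}(\R^n):\Delta_\xi Z=(\crit-1)|V|^{\crit-2}Z\}$$
has finite dimension. The solution $V$ is \emph{nondegenerate} if $K_V$ is the tangent space at $V$ to its M\"obius orbit. The main result of \cite{MW} states that for each $n\ge4$ there is a sequence of nondegenerate sign-changing solutions, taken among those built in \cite{dPMPP}. Further examples are given in \cite{MMW,NP}.

Let $\cO$ be a M\"obius orbit in $\Sigma$. Each of its elements is obtained by a unique translation and dilation from a unique element of
$$\cO_1=\Big\{V\in\cO:\ \int V^2dy=1,\ \int y\,|V|^\crit dy=0\Big\}.$$
Every M\"obius map is the product of a similarity and an isometry of $\sph^n$. Hence $\cO_1$ is compact. Since the solutions are $C^3$ on $\sph^n$, it is a $C^2$ submanifold of $D^{1,2}(\R^n)$, without boundary and invariant under $O(n)$, on which \eqref{decay} holds uniformly.

We shall often use the classical $\epsilon$-regularity estimate, obtained by Moser iteration \cite{Trudinger}. Given $C_0$, there are $\epsilon_0,C>0$ with the following property. If $\Delta_g|u|\le(|u|^{\crit-2}+C_0)|u|$ weakly in a ball $B(x,r)\subset M$, then
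\begin{equation}\label{epsreg}
\|u\|_{L^\crit(B(x,r))}\le\epsilon_0\quad\Longrightarrow\quad r^{\frac{n-2}2}|u(x)|\le C\|u\|_{L^\crit(B(x,r))}.
\end{equation}
This applies to \eqref{eq}, because $|u|^{p_k-2}\le|u|^{\crit-2}+1$. For $V\in\Sigma$ it holds on every ball of $\R^n$, with constants depending only on $n$.

\section{Riemannian preliminaries}\label{sec:riem}

\subsection{A conformally covariant Pohozaev identity}

For a vector field $X$, let $\cL X$ be the trace-free symmetric part of $\nabla X$. For a trace-free symmetric $2$-tensor $A$, let
$$\cT_u(A)=\int\Big(A(\nabla u,\nabla u)+2c_nu\,(\dive A)(\nabla u)+c_n\langle\Ric_g,A\rangle u^2\Big)dv_g.$$
This is the pairing of $A$ with the improved stress tensor of \cite{CCJ}. The next identity is classical.

\begin{lemme}\label{lem:poho}
If $\Delta_gu+hu=|u|^{p-2}u$ and $X$ is smooth with compact support, then
\begin{equation}\label{poho}
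\Big(\frac1p-\frac1\crit\Big)\int(\dive X)|u|^p=\int\Big(\frac{\vp}n\dive X+\frac12X\cdot\nabla\vp\Big)u^2-\cT_u(\cL X).
\end{equation}
\end{lemme}

\begin{proof}
Let $\psi=\dive X$, $A=\cL X$ and $Du=X\cdot\nabla u+\frac{n-2}{2n}\psi u$. Integration by parts gives
$$\int Du\,\Delta_gu=\int A(\nabla u,\nabla u)+\frac{n-2}{4n}\int u^2\Delta_g\psi$$
and, for any $f\in C^1$,
$$\int Du\,fu=-\int\Big(\frac{f\psi}n+\frac{X\cdot\nabla f}2\Big)u^2.$$
The variation of the scalar curvature along the flow of $X$ gives
$$\dive\dive A-\langle\Ric_g,A\rangle=\frac{S_g\psi}n+\frac{X\cdot\nabla S_g}2-\frac{n-1}n\Delta_g\psi.$$
Therefore $\int Du\,(\Delta_gu+c_nS_gu)=\cT_u(A)$. Since $\int Du\,|u|^{p-2}u=(\frac1\crit-\frac1p)\int\psi|u|^p$, we get \eqref{poho}.
\end{proof}

Now let $V\in\Sigma$, and let $Y\in C^{2,1}_{loc}(\R^n,\R^n)$ satisfy $|\nabla^jY|\le C(1+|y|)^{3-j}$ for $j\le3$. Then
\begin{equation}\label{gauge}
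\cT_V(\cL Y)=0.
\end{equation}
Indeed, we can apply \eqref{poho} to mollifications of $Y$ cut off at radius $R$, and the error is $O(R^{4-n})$ by \eqref{decay}.

For a Weyl tensor $W$, let $A_W(y)=W(\cdot,y,\cdot,y)$. This tensor is trace-free and divergence-free, its entries are harmonic polynomials, and $A_W(y)y=0$. In particular
\begin{equation}\label{TQ}
\cT_V(A_W)=3Q(W,V).
\end{equation}

\subsection{Almost conformal vector fields}

By \cite{LP} there is a smooth family of metrics $g_x=\lambda_x^{4/(n-2)}g$ such that, in $g_x$-normal coordinates $y$ at $x$,
\begin{equation}\label{cnc}
\begin{gathered}
\lambda_x=1+O(|y|^2),\qquad g_x=\xi-\tfrac13A_{W_x}(y)+O(|y|^3),\\
\det g_x=1+O(|y|^3),\qquad S_{g_x}=O(|y|^2).
\end{gathered}
\end{equation}
Let $X_x=y^a\partial_a$ in these coordinates. As an endomorphism, $\cL X$ depends only on the conformal class of the metric. Hence
\begin{equation}\label{radial}
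\dive_gX_x=n+O(|y|^2),\qquad\cL X_x=-\tfrac13A_{W_x}(y)+O(|y|^3).
\end{equation}
All these expansions can be differentiated. The next lemma, in the spirit of Whitney's extension theorem, makes $\cL X$ vanish quadratically at several points. Its constants do not depend on the distances between the points.

\begin{lemme}\label{lem:field}
Let $B(z,D)$ be a small ball of $M$, or any ball of $\R^n$. Let $x^1,\dots,x^N\in B(z,D)$ and $d=\dist(\cdot,\{x^1,\dots,x^N\})$. Let $A$ be a smooth trace-free symmetric tensor on $B(z,4D)$ such that $|\nabla^2A|\le1$, $A(x^1)=0$ and $\nabla A(x^1)=0$. Then there is a smooth vector field $Y$, supported in $B(z,2D)$, such that
$$|\nabla^jY|\le C^ND^{3-j}\quad(j\le3),\qquad|\nabla^j(A-\cL Y)|\le C^Nd^{2-j}\quad(j\le2).$$
The constant $C$ depends only on the ambient manifold.
\end{lemme}

\begin{proof}
We may assume that the points are distinct, and we treat them one at a time. Suppose that $A'$ and $\nabla A'$ vanish at $x^1,\dots,x^l$, and that $|\nabla^2A'|\le K$. Let $r\le2D$ be the distance from $x^{l+1}$ to $\{x^1,\dots,x^l\}$. At $x^{l+1}$ we then have $|A'|\le Kr^2$ and $|\nabla A'|\le Kr$.

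In normal coordinates at $x^{l+1}$, with the coefficients evaluated at that point, set
$$P^c(y)=A'_{ca}y^a+\tfrac12\big(\nabla_aA'_{bc}+\nabla_bA'_{ac}-\nabla_cA'_{ab}\big)y^ay^b.$$
The symmetric part of $\partial_aP^c$ is $A'_{ac}+\nabla_bA'_{ac}y^b$. So $\cL P$ and $A'$ have the same $1$-jet at $x^{l+1}$.

Multiply $P$ by a cutoff equal to $1$ for $|y|\le r/4$ and supported in $|y|<r/2$. The resulting field $Y'$ vanishes near $x^1,\dots,x^l$, and $|\nabla^jY'|\le CKr^{3-j}$ for $j\le3$. Thus $A'-\cL Y'$ satisfies the inductive hypothesis with $l+1$ points and constant $CK$.

We take for $Y$ the sum of these corrections. The bounds on $A-\cL Y$ follow from Taylor's formula at the nearest $x^i$.
\end{proof}

\subsection{The term $Q(W,V)$}

The quotient $Q(W,V)/\int V^2$ is invariant under dilations of $V$. It is also invariant under translations. Indeed, $A_W(\cdot-z)-A_W$ is affine, so it equals $\cL P$ for a quadratic field $P$ as above, and \eqref{gauge} applies. We first bound this quotient by the energy.

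\begin{prop}\label{prop:bound}
If $V\in\Sigma$ and $\int|V|^\crit\le E$, then $|Q(W,V)|\le e^{CE}|W|\int V^2$, where $C=C(n)$.
\end{prop}

\begin{proof}
Let $m=|V|^{2/(n-2)}$, and let $x^1$ be a maximum point of $m$. Given $x^1,\dots,x^l$, consider the set
$$\{m\dist(\cdot,\{x^1,\dots,x^l\})\ge2\},$$
which is compact by \eqref{decay}. If it is not empty, let $x^{l+1}$ maximize $m$ on it.

These sets decrease with $l$, so the sequence $m(x^l)$ is nonincreasing. For $i<j$ we therefore have $|x^i-x^j|\ge2/m(x^j)\ge1/m(x^i)+1/m(x^j)$, and the balls $B(x^i,1/m(x^i))$ are disjoint. By \eqref{epsreg}, each of them carries a fixed amount of $\int|V|^\crit$. The process thus stops after $N\le CE$ steps.

The distance $d$ to the selected points then satisfies $d^2|V|^{\crit-2}\le4$. Testing the equation with $d^2V$ gives
$$\int|\nabla(dV)|^2=\int|\nabla d|^2V^2+\int d^2|V|^\crit\le5\int V^2.$$
We may assume that $x^1=0$. Apply Lemma \ref{lem:field} to a multiple of $A_W$. With \eqref{gauge} and \eqref{TQ} we get
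$$3|Q(W,V)|=|\cT_V(A_W-\cL Y)|\le C^N|W|\int(d^2|\nabla V|^2+V^2).$$
The two displayed inequalities prove the proposition.
\end{proof}

The positive bubble is radial, so $Q$ vanishes on its orbit. No nodal solution has this property. (A nonzero value of $Q$ was computed in \cite{PR} for $O(p)\times O(q)$-invariant solutions on $\sph^p\times\sph^q$.)

\begin{prop}\label{prop:rigid}
Let $V\in\Sigma$ change sign, and define $\sigma$ with the M\"obius orbit $\cO$ of $V$. Then $\sigma(W)\ge b|W|$ for some $b>0$ and all Weyl tensors $W$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We claim that $Q(W,V')\neq0$ for some $W$ and some $V'\in\cO$. Suppose not, and let $V_z$ be the Kelvin transform of $V(z+\cdot)$. Since $A_W(y)y=0$, only tangential derivatives enter $Q$. A change of variables gives, for all $z$ and $W$,
$$0=3Q(W,V_z)=\int|x-z|^{-4}A_W(x-z)(\nabla V(x),\nabla V(x))\,dx.$$
The entries of $A_W$ are harmonic of degree $2$. So the Fourier transform of $|x|^{-4}A_W(x)$ is a nonzero multiple of $|\zeta|^{-n}A_W(\zeta)$ \cite[Chapter III, \S3]{Stein}. It follows that
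$$\big\langle A_W(\zeta),\widehat{\nabla V\otimes\nabla V}(\zeta)\big\rangle=0\quad\text{for all }\zeta\ne0\text{ and all }W.$$

Let $T\in L^1$ be the trace-free part of $\nabla V\otimes\nabla V-c_n\nabla^2(V^2)$. By \eqref{gauge}, $\dive T=0$. Hence $\hat T(\zeta)$ is a trace-free form on $\zeta^\perp$. It is orthogonal to every $A_W(\zeta)$, because $A_W(\zeta)$ is trace-free and $A_W(\zeta)\zeta=0$.

The map $W\mapsto A_W(\zeta)$ is nonzero and $O(n-1)$-equivariant. Its target, the space of trace-free symmetric forms on $\zeta^\perp$, is irreducible. So this map is onto, and $T\equiv0$.

At a zero of $V$, the tensor $T$ is the trace-free part of $(1-2c_n)\nabla V\otimes\nabla V$. Thus $\nabla V=0$ on $\{V=0\}$. Since $V$ changes sign, some ball contained in $\{V>0\}$ touches $\{V=0\}$. This contradicts Hopf's lemma and proves the claim.

\smallskip\noindent\textbf{Step 2.} The space of Weyl tensors is irreducible under $O(n)$ \cite[Chapter 1]{Besse}. By Step 1, the invariant subspace $\{W:Q(W,\cdot)\equiv0\text{ on }\cO\}$ is therefore trivial. Moreover, $Q(W,V'\circ O)$ has mean zero over $O\in O(n)$, since there is no nonzero invariant Weyl tensor. Hence $\sigma(W)>0$ for $W\ne0$. Finally, $\sigma(W)=\max_{\cO_1}Q(W,\cdot)$ is continuous and positively homogeneous in $W$.
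\end{proof}

\section{A priori pointwise estimates}\label{sec:apriori}

Let $(u_k)$ satisfy \eqref{eq} and \eqref{hyp}. We first recall why \eqref{dec} holds. The weak limit $u_0$ solves the limit equation, so it is bounded \cite{Trudinger}. We apply the profile decomposition of Solimini and G\'erard \cite{Solimini,Gerard} in charts. It expresses a subsequence of $u_k-u_0$, up to an error that is small in $L^\crit$, as an at most countable sum of concentrating profiles $\tilde V_i\in D^{1,2}(\R^n)\setminus\{0\}$. These satisfy \eqref{orth} and $\sum\|\nabla\tilde V_i\|_2^2\le\limsup\|\nabla u_k\|_2^2$, and each one is a weak limit of rescalings of $u_k$. Rescaling \eqref{eq} gives
$$\Delta_\xi\tilde V_i=\beta_i|\tilde V_i|^{\crit-2}\tilde V_i,\qquad\beta_i=\lim(\mu_k^i)^{\frac{n-2}2\ve_k}\le1.$$
Necessarily $\beta_i>0$. So $\tilde V_i=a_iV_i$ with $V_i\in\Sigma$ and $a_i=\beta_i^{-(n-2)/4}\ge1$, and there are finitely many profiles. Note that
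\begin{equation}\label{mass}
\int_M|a_iB_k^i|^{p_k}\to a_i^2\int_{\R^n}|V_i|^\crit.
\end{equation}
If $N=0$, then $(u_k)$ is bounded in $L^\infty$ by \eqref{epsreg}, and hence precompact in $C^2(M)$.

Suppose now that $N\ge1$, and let $d=d_k=\min_id_g(\cdot,x_k^i)$. The following estimate is weaker than the one in \cite{Pre}, but it allows $p_k<\crit$. Its proof adapts the two-norm estimates of Devillanova and Solimini \cite{DS}.

\begin{prop}\label{prop:pointwise}
Assume the hypotheses of Theorem \ref{th:balance}. Let $\iota=1$ if $n\ge7$ and $\iota=0$ if $n\in\{5,6\}$, and let $\eta=1/10$. Then, in a fixed neighborhood of $x_0$,
\begin{equation}\label{pointwise}
|u_k|+d|\nabla u_k|\le C\Big(\iota\,d^{-\eta}+\mu_k^{\frac{n-2}2-\eta}d^{2-n+\eta}\Big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} By \eqref{decay}, $|B_k^i|\le Cd^{-(n-2)/2}$. So \eqref{dec} shows that the $L^\crit$ norm of $u_k$ on $B(x,\delta d(x))$ is at most $C\delta^{(n-2)/2}+o(1)$, uniformly in $x$. With \eqref{epsreg} we get $|u_k|\le Cd^{-(n-2)/2}$, and then $|\Delta_gu_k|\le Cd^{-2}|u_k|$. Interior estimates now give
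\begin{equation}\label{mean}
|u_k(x)|+d(x)|\nabla u_k(x)|\le Cd(x)^{-n}\int_{B(x,d(x)/2)}|u_k|.
\end{equation}
Define $q<\crit<s$ by $n/q=n-2-\eta$ and $n/s=\eta$. By \eqref{mean} and H\"older's inequality, it is enough to write $u_k=w_k^0+w_k^1$ near $x_0$, with
\begin{equation}\label{twonorm}
\|w_k^0\|_s\le C\iota,\qquad\|w_k^1\|_q\le C\mu_k^{\frac nq-\frac{n-2}2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the case $n\ge7$.} Let $\chi_0$ be a cutoff equal to $1$ near $x_0$, whose support contains no other blow-up point, and let $v_k=\chi_0u_k$. For $R>1$ set
$$\Omega_k=\bigcup_{i=1}^NB(x_k^i,R\mu_k^i),\qquad P_k=|u_k|^{p_k-2}\mathbf 1_{\{|u_k|>R\}\setminus\Omega_k},\qquad f_k=|u_k|^{p_k-2}v_k\mathbf 1_{\Omega_k}.$$
Since $u_0$ is bounded, \eqref{dec} shows that $\limsup_k\|P_k\|_{n/2}\to0$ as $R\to\infty$. We have
$$(\Delta_g+1-P_k)v_k=f_k+b_kv_k+e_k.$$
Here $b_k$ is uniformly bounded, and so is the commutator term $e_k$, by Step 1.

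For $t\in[q,s]$, define $t_*$ by $1/t_*=1/t+2/n$. Then $t_*$ stays in a compact subset of $(1,n/2)$, so $(\Delta_g+1)^{-1}:L^{t_*}\to L^t$ is bounded uniformly in $t$. Also $\|P_kw\|_{t_*}\le\|P_k\|_{n/2}\|w\|_t$. We fix $R$ large. A Neumann series then shows that $G_k=(\Delta_g+1-P_k)^{-1}:L^{t_*}\to L^t$ is bounded uniformly in $t$ and in large $k$.

The function $f_k$ is bounded in $L^{2n/(n+2)}$ and is supported in a set of volume $O(\mu_k^n)$. Since $q_*<\frac{2n}{n+2}$, this gives
$$\|f_k\|_{q_*}\le C\mu_k^{\frac nq-\frac{n-2}2}.$$
Iterating the identity $v_k=G_kf_k+G_ke_k+G_kb_kv_k$ gives
$$v_k=\sum_{j<n}(G_kb_k)^jG_kf_k+\Big[\sum_{j<n}(G_kb_k)^jG_ke_k+(G_kb_k)^nv_k\Big].$$
The first sum satisfies the bound required of $w_k^1$. The bracket is bounded in $L^s$, because each application of $G_kb_k$ lowers the reciprocal of the Lebesgue exponent by $2/n$ until $1/s$ is reached. This proves \eqref{twonorm}.

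\smallskip\noindent\textbf{Step 3: the case $n\in\{5,6\}$.} Since $u_0=0$, the potential $P_k=|u_k|^{p_k-2}\mathbf 1_{M\setminus\Omega_k}$ is small in $L^{n/2}$ for $R$ large. Since $\Delta_g+h$ is injective, the operators $(\Delta_g+h_k-P_k)^{-1}:L^{q_*}\to L^q$ are uniformly bounded. We have $(\Delta_g+h_k-P_k)u_k=|u_k|^{p_k-2}u_k\mathbf 1_{\Omega_k}$, and $\Omega_k$ has volume $O(\mu_k^n)$. So \eqref{twonorm} holds with $w_k^0=0$.
\end{proof}

\section{Proof of Theorem \ref{th:balance} and Corollary \ref{cor:compact}}\label{sec:balance}

Let $\rho_k=\mu_k^{1/2}$ if $n\ge7$, as in \cite{DS}, and let $\rho_k=\mu_k^{1/4}$ if $n\in\{5,6\}$. In both cases
\begin{equation}\label{rho}
\iota\rho_k^{n-2-2\eta}+(\mu_k/\rho_k)^{n-2-2\eta}=o(\mu_k^2).
\end{equation}
It is enough to prove the theorem along a subsequence of any given subsequence. So we may assume that the ratios $d_g(x_k^i,x_k^j)/\rho_k$ and $d_g(x_k^i,x_k^j)/\mu_k$ converge in $[0,\infty]$. The relation $d_g(x_k^i,x_k^j)=O(\rho_k)$ then divides $I$ into classes. We shall prove that each class $J$ satisfies
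\begin{equation}\label{cluster}
\gamma_n\ve_k\Big(\sum_{i\in J}a_i^2\int|V_i|^\crit+o(1)\Big)=\mu_k^2\Big(\sum_{i\in J}\theta_i^2a_i^2F_{x_0}(V_i)+o(1)\Big).
\end{equation}
Summing over the classes shows that $\ve_k/\mu_k^2$ converges. In particular $\mu_k^{\ve_k}\to1$, so $a_i=1$ when $\theta_i>0$, and \eqref{balance} follows.

\medskip\noindent\textbf{Step 1: the vector field.} Let $z_k$ be one of the centers of $J$. Choose $D_k=R_0\rho_k$, with $R_0$ fixed, so that all the centers of $J$ lie in $B(z_k,D_k)$. For large $k$ the other centers lie outside $B(z_k,10D_k)$.

By \eqref{radial}, Lemma \ref{lem:field} applies to a fixed multiple of $\cL X_{z_k}$ and provides a field $Y_k$. Let $\chi_k$ be a cutoff equal to $1$ on $\cB_k=B(z_k,2D_k)$ and supported in $B(z_k,3D_k)$. Set
$$X_k=\chi_kX_{z_k}-Y_k,\qquad A_k=\cL X_k.$$
On $\cB_k$ we have
\begin{equation}\label{Xk}
X_k=o(1),\qquad\dive X_k=n+o(1),\qquad|\nabla^jA_k|\le Cd^{2-j}\quad(j\le2).
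\end{equation}

On the annulus $B(z_k,3D_k)\setminus\cB_k$, the function $d$ is comparable to $\rho_k$, and $|\nabla^jX_k|\le C\rho_k^{1-j}$. The annulus therefore contributes at most $C\int(|\nabla u_k|^2+\rho_k^{-2}u_k^2)$ to the right-hand side of \eqref{poho}. This is $o(\mu_k^2)$ by \eqref{pointwise} and \eqref{rho}.

By \eqref{dec}, \eqref{orth} and \eqref{mass}, the left-hand side of \eqref{poho} is the left-hand side of \eqref{cluster}. It remains to compute the right-hand side of \eqref{poho} on $\cB_k$. By \eqref{Xk}, its integrand there is bounded by $C(u_k^2+d^2|\nabla u_k|^2)$.

\medskip\noindent\textbf{Step 2: only the scale $\mu_k$ contributes.} Let $R>1$. The $H^1$ bound and H\"older's inequality give
$$\int_{\{d\le\mu_k/R\}}(u_k^2+d^2|\nabla u_k|^2)\le CR^{-2}\mu_k^2.$$
From \eqref{pointwise} and \eqref{rho} we get
$$\int_{\cB_k\cap\{d\ge R\mu_k\}}(u_k^2+d^2|\nabla u_k|^2)\le CR^{4-n+2\eta}\mu_k^2+o(\mu_k^2).$$
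Both constants multiplying $\mu_k^2$ tend to $0$ as $R\to\infty$.

The rest of $\cB_k$ is covered by the balls $B(x_k^j,R\mu_k)$, $j\in J$. By Step 1 of the proof of Proposition \ref{prop:pointwise}, the functions $\mu_k^{(n-2)/2}u_k(\exp_{x_k^j}(\mu_k\cdot))$ converge in $C^1_{loc}$ away from the rescaled centers. By \eqref{dec}, the limit is zero unless some bubble with $\theta_i>0$ lies at distance $O(\mu_k)$ from $x_k^j$. By \eqref{orth} there is at most one such bubble. When it exists we center the rescaling at $x_k^i$, and the limit is $a_iV_i^\theta$, where $V_i^\theta=\theta_i^{-(n-2)/2}V_i(\cdot/\theta_i)$.

\medskip\noindent\textbf{Step 3: the limit of $A_k$.} Fix $i\in J$ with $\theta_i>0$, and use $g$-normal coordinates at $x_k^i$. We claim that, along a subsequence,
\begin{equation}\label{limA}
\mu_k^{-2}A_k(\mu_k\cdot)\to-\tfrac13A_{W_{x_0}}-\cL_\xi Y\quad\text{in }C^1_{loc}(\R^n),
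\end{equation}
for some field $Y$ with $|\nabla^jY|\le C|y|^{3-j}$ for $j\le3$.

Since $A_k$ and $\nabla A_k$ vanish at the origin, $A_k$ is determined by its second derivatives. By \eqref{radial}, the second derivatives of $\cL X_{z_k}$ converge uniformly on $B(x_k^i,R\mu_k)$ to the constant second derivatives of $-\frac13A_{W_{x_0}}$.

The field $Y_k$ tends to $0$ in $C^2$ and is bounded in $C^3$. Hence the second derivatives of $\cL_gY_k-\cL_\xi Y_k$ tend to $0$ uniformly on the same ball. Let $\Pi_k$ be the Taylor polynomial of degree $2$ of $Y_k$ at the origin. Then $\cL_\xi\Pi_k$ is affine. By Ascoli's theorem, $\mu_k^{-3}(Y_k-\Pi_k)(\mu_k\cdot)$ subconverges in $C^2_{loc}$ to a field $Y$ with the stated bounds. This proves \eqref{limA}.

\medskip\noindent\textbf{Step 4: conclusion.} Divide the right-hand side of \eqref{poho} by $\mu_k^2$. Let $k\to\infty$, and then $R\to\infty$. By Steps 2 and 3 and \eqref{Xk}, the limit is
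$$\sum_{i\in J,\ \theta_i>0}a_i^2\Big(\vp(x_0)\int(V_i^\theta)^2+\tfrac13\cT_{V_i^\theta}(A_{W_{x_0}})+\cT_{V_i^\theta}(\cL Y)\Big),$$
where $Y$ depends on $i$. The last term vanishes by \eqref{gauge}. By \eqref{TQ}, the other two add up to $F_{x_0}(V_i^\theta)=\theta_i^2F_{x_0}(V_i)$. This proves \eqref{cluster} and Theorem \ref{th:balance}. \qed

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Suppose that a subsequence has a blow-up point $x_0$. By \eqref{mass}, every profile satisfies $\int|V_i|^\crit\le E$. By Proposition \ref{prop:bound}, all the numbers $F_{x_0}(V_i)$ are nonzero and have the sign of $\vp(x_0)$. Since $\max\theta_i=1$, the same is true of the left-hand side of \eqref{balance}. But the right-hand side is nonnegative, and it is zero if $p_k\equiv\crit$. This is a contradiction in both cases.
\end{proof}

\section{Proof of Theorem \ref{th:exist} and Corollary \ref{cor:lcf}}\label{sec:exist}

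\subsection{The linear problem}

We use the following form of a standard invertibility result; compare \cite[Section 3]{Pre}. Given centers $x_k$ and radii $\mu_k$, write $\hat\phi=\mu_k^{(n-2)/2}\phi(\exp_{x_k}(\mu_k\cdot))$.

\begin{lemme}\label{lem:linear}
Let $u_k=B_k+o(1)$ in $H^1(M)$, where $B_k$ is a bubble with profile $V$ and $\mu_k^{\ve_k}\to1$. Let $h_k\to h$ uniformly, with $\Delta_g+h$ injective, and set
$$L_k=\Delta_g+h_k-(p_k-1)|u_k|^{p_k-2}.$$
For $1\le j\le l=\dim K_V$, let $(\omega_k^j)_k$ be bounded in $H^{-1}(M)$ and let $\omega^j\in D^{1,2}(\R^n)'$. Assume that $\omega_k^j(\phi_k)\to\omega^j(\Psi)$ whenever $(\phi_k)$ is bounded in $H^1$ and $\hat\phi_k\rightharpoonup\Psi$. Assume also that the restrictions of the $\omega^j$ to $K_V$ are independent. Then, for large $k$, the map
$$(\phi,c)\mapsto\Big(L_k\phi+\sum_jc_j\omega_k^j,\ (\omega_k^j(\phi))_j\Big)$$
is an isomorphism from $H^1\times\R^l$ to $H^{-1}\times\R^l$, with uniformly bounded inverse.
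\end{lemme}

\begin{proof}
The map is Fredholm of index zero. Suppose that $\|\phi_k\|_{H^1}+|c_k|=1$ and that the image of $(\phi_k,c_k)$ tends to $0$. We may assume that $\phi_k\rightharpoonup\phi$, $\hat\phi_k\rightharpoonup\Psi$ and $c_k\to c$.

Testing with fixed smooth functions gives $(\Delta_g+h)\phi=0$, so $\phi=0$. Testing with rescaled functions gives
$$\Delta_\xi\Psi-(\crit-1)|V|^{\crit-2}\Psi+\sum_jc_j\omega^j=0.$$
Pairing this with $K_V$ yields $c=0$. So $\Psi\in K_V$, and $\omega^j(\Psi)=0$ for all $j$ forces $\Psi=0$.

It follows that $\int\phi_k^2\to0$ and $\int|u_k|^{p_k-2}\phi_k^2\to0$. Testing with $\phi_k$ now gives $\|\phi_k\|_{H^1}\to0$, a contradiction.
\end{proof}

Nonlinear terms will be controlled by the inequality
\begin{equation}\label{holder}
\big\||u+\phi|^{p-2}-|u|^{p-2}\big\|_{n/2}\le C\|\phi\|_{H^1}^{2/(n-2)}.
\end{equation}
It holds for $u,\phi$ in bounded subsets of $H^1(M)$, uniformly for $p\le\crit$ close to $\crit$.

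\subsection{The construction}

The inequality $\sigma(W)\ge b|W|$ is Proposition \ref{prop:rigid}. For the rest of the theorem we use a Lyapunov--Schmidt reduction. Let $(p,\kappa)=(\crit-\ve,0)$ in case (i) and $(p,\kappa)=(\crit,1)$ in case (ii), and set
$$I_\ve(u)=\frac12\int(|\nabla u|^2+hu^2)-\frac1p\int|u|^p-\frac\kappa\ve\Big(\int u^2-\ve\Big)^2.$$
In case (ii), a critical point of $I_\ve$ solves the equation with potential $h+t$, where
\begin{equation}\label{t}
t=-4\Big(\ve^{-1}\int u^2-1\Big).
\end{equation}

Let $\cY$ be the bundle over $M$ with fiber $\cO_1$ associated with the orthonormal frame bundle. It is a compact $C^2$ manifold without boundary. Its points are pairs $e=(x,V)$, where $V$ is a function on $T_xM$. Write $F(e)=F_x(V)$. The maximum of $F$ on the fiber over $x$ is $\Phi(x)$.

Let $\mu=s\sqrt\ve$, with $s$ in a fixed compact interval of $(0,\infty)$. In case (ii) we take this interval to be a neighborhood of $1$, so small that $\Delta_g+h-4(s^2-1)$ remains injective. In the coordinates \eqref{cnc} at $x$, define
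$$U=U_{s,e}=\lambda_x\,\chi(|y|)\,\mu^{-\frac{n-2}2}V(y/\mu).$$
All the estimates below are uniform in $(s,e)$.

\medskip\noindent\textbf{Step 1: the approximate solutions.} Set $\delta=\mu^{2-3/n}$, so that $\delta^{n/(n-2)}=o(\ve)$ and $\delta^2=o(\ve)$. We claim that
\begin{equation}\label{error}
\|U\|_{\frac{2n}{n+2}}+\|I_\ve'(U)\|_{H^{-1}}+\|I_\ve''(U)[\mu\partial_\mu U]\|_{H^{-1}}=O(\delta).
\end{equation}
By \eqref{decay} and \eqref{cnc}, the errors due to the metric, the potential and the cutoff are bounded pointwise by $C\mu^{(n-2)/2}(\mu+|y|)^{2-n}$. The $L^{2n/(n+2)}$ norm of this function is $O(\mu^{3/2})$ if $n=5$ and $O(\mu^2|\ln\mu|)$ if $n\ge6$. Replacing $\crit$ by $p$ costs $O(\ve|\ln\mu|)$. The terms coming from the penalization are $O(\|U\|_{2n/(n+2)})$. This proves \eqref{error}.

Next, the covariance of the conformal Laplacian, \eqref{cnc} and dominated convergence give
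\begin{gather*}
\int(|\nabla U|^2+hU^2)=\int|\nabla V|^2+\mu^2F(e)+o(\mu^2),\qquad\int U^2=\mu^2+o(\mu^2),\\
\int|U|^p=\mu^{\frac{n-2}2(\crit-p)}\int|V|^p+o(\mu^2).
\end{gather*}
After rescaling, $\mu$ enters these integrals only through $C^1$ coefficients evaluated at $\mu y$ and through the explicit power of $\mu$. So the expansions may be differentiated with respect to $\ln\mu$. Let $\gamma=\gamma_n\int|V_0|^\crit$. We obtain, for a constant $C_\ve$,
\begin{equation}\label{expansion}
\frac{I_\ve(U)-C_\ve}\ve=o(1)+
\begin{cases}
\frac12s^2F(e)-\gamma\ln s+H(e)&\text{in case (i)},\\[2pt]
\frac12s^2F(e)-(s^2-1)^2&\text{in case (ii)}.
\end{cases}
\end{equation}
Here $H(e)=\frac1\crit\int|V|^\crit\ln|V|$ is continuous on $\cY$, and \eqref{expansion} may be differentiated once in $s$.

\medskip\noindent\textbf{Step 2: the reduction.} Work in finitely many local trivializations of $\cY$. Let $\partial_j$ denote the derivatives $\mu\partial_\mu$ and $\mu\partial_{x^a}$, together with the coordinate derivatives along $\cO_1$, and let $Z_j=\partial_jU$. By \eqref{decay}, the functions $Z_j$ and $\partial_iZ_j$ are bounded in $H^1$. The rescaled $Z_j$ converge to a basis of $T_V\cO$, which equals $K_V$ by nondegeneracy.

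We apply Lemma \ref{lem:linear} with $\omega^j_k=\langle Z_j,\cdot\rangle_{H^1}$. In case (ii), on a ball of radius $O(\delta)$ around $U$, the Hessian of the penalization is the potential $-4(s^2-1)$ plus an operator of norm $o(1)+O(\delta^2/\ve)=o(1)$. By \eqref{holder}, \eqref{error} and the contraction principle, there is therefore a locally unique pair $(\phi,c)$ such that
$$I_\ve'(U+\phi)=\sum_jc_j\langle Z_j,\cdot\rangle,\qquad\langle Z_j,\phi\rangle=0,\qquad\|\phi\|_{H^1}+|c|=O(\delta).$$
By uniqueness, $\phi$ does not depend on the trivialization. It is $C^1$ in $(s,e)$ by the implicit function theorem.

Let $J_\ve(s,e)=\ve^{-1}(I_\ve(U+\phi)-C_\ve)$. Differentiating the orthogonality conditions gives $\langle Z_j,\partial_i\phi\rangle=-\langle\partial_iZ_j,\phi\rangle=O(\delta)$. Hence
$$\ve\,\partial_iJ_\ve=\sum_jc_j\big(\langle Z_j,Z_i\rangle+O(\delta)\big).$$
So $c=0$ at a critical point of $J_\ve$, and $U+\phi$ is then a critical point of $I_\ve$.

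We have $I_\ve(U+\phi)=I_\ve(U)+O(\delta^2)$. In case (i), with $Z=\mu\partial_\mu U$, \eqref{holder} and \eqref{error} also give
$$\ve s\,\partial_sJ_\ve=I_\ve'(U+\phi)[Z]+O(\delta^2)=I_\ve'(U)[Z]+O(\delta^{n/(n-2)}).$$
Thus $J_\ve$ has the expansion \eqref{expansion}, and in case (i)
\begin{equation}\label{ds}
s\,\partial_sJ_\ve=s^2F(e)-\gamma+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: case (ii).} Maximize $J_\ve$ over $s$ and over the part of $\cY$ lying above $\overline\Omega$. The limit function in \eqref{expansion} has maximum $0$ there. This maximum is attained only where $s=1$ and $F(e)=0$, and such points lie above $\Omega$. So for small $\ve$ the maximum of $J_\ve$ is interior, and $s\to1$. Since $\int(U+\phi)^2=\ve(s^2+o(1))$, the constant \eqref{t} tends to $0$.

\medskip\noindent\textbf{Step 4: case (i).} We use Wa\.zewski's exit argument. Fix $e_*$ with $F(e_*)>0$, and set
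$$m=\min_{s>0}\big(\tfrac12s^2F(e_*)-\gamma\ln s\big)-\|H\|_\infty-1.$$
Choose $s_0<s_1$ such that $s_0^2\max F<\gamma$ and $m+\gamma\ln s_1-\|H\|_\infty-1>\gamma$. Let
$$\mathcal K=\{(s,e)\in[s_0,s_1]\times\cY:J_\ve(s,e)\ge m\}.$$
For small $\ve$, this compact set contains the segment $[s_0,s_1]\times\{e_*\}$. By \eqref{ds}, $\partial_sJ_\ve<0$ on $\{s=s_0\}$. On $\mathcal K\cap\{s=s_1\}$, \eqref{expansion} gives $\frac12s_1^2F(e)>\gamma$, so $\partial_sJ_\ve>0$ there.

Suppose that $J_\ve$ has no critical point in $\mathcal K$. A partition of unity then gives a Lipschitz vector field $\zeta$ with $dJ_\ve(\zeta)>0$ on $\mathcal K$, equal to $-\partial_s$ near $\mathcal K\cap\{s=s_0\}$ and to $\partial_s$ near $\mathcal K\cap\{s=s_1\}$. Every trajectory that starts in $\mathcal K$ leaves it in finite time, transversally, through one of these two faces. This divides the segment into two disjoint, nonempty, relatively open sets, which is impossible. So $J_\ve$ has a critical point, and Theorem \ref{th:exist} is proved. \qed

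\begin{proof}[Proof of Corollary \ref{cor:lcf}]
If $W\equiv0$, then (b) and (c) follow from Corollary \ref{cor:compact}. Otherwise, let $\bar x$ be a maximum point of $x\mapsto\sigma(W_x)$. The maximum value is positive. Choose a smooth function $\vp<0$ with a strict local maximum at $\bar x$, equal to $-\sigma(W_{\bar x})$, and let $h=c_nS_g+\vp$.

We can assume that $\Delta_g+h$ is injective. Indeed, subtracting from $h$ a small multiple of a nonnegative function that vanishes only at $\bar x$ strictly lowers every eigenvalue. Theorem \ref{th:exist}(ii), with $\Omega$ a small ball around $\bar x$, now shows that $h$ is not critically stable. So (b) and (c) both fail.
\end{proof}

If the conformal Laplacian is coercive, we can take $\vp$ small in $L^{n/2}$ in this proof. The unstable potential is then coercive as well.

\section{Manifolds on which no potential is stable}\label{sec:berger}

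We prove Theorem \ref{th:berger}. View $\sph^{2m+1}$ as the unit sphere of $\C^m\times\C$, with coordinates $(z,w)$. Let $\mathcal F=\{z=0\}\subset M$. At points of $\mathcal F$ we have $T_xM=\C^m\times\R^{n-2m}$.

Let $\ell$ be a large integer. A function on $M$ or on $\C^m\times\R^{n-2m}$ is called \emph{equivariant} if it is invariant under all the maps $z\mapsto e^{i\theta}z$ and changes sign under $z_1\mapsto e^{i\pi/\ell}z_1$. These maps are isometries. Nonzero equivariant functions exist, for instance $\mathrm{Re}(z_1\bar z_2)^\ell$ times a radial cutoff. Let $\partial_\vartheta$ generate the rotations of $z_1$. On each of its orbits, an equivariant function $v$ satisfies Wirtinger's inequality
\begin{equation}\label{wirt}
\int(\partial_\vartheta v)^2d\vartheta\ge\ell^2\int v^2d\vartheta.
\end{equation}
Let $S_\ell$ be the infimum of $\|\nabla V\|_2^2/\|V\|_\crit^2$ over nonzero equivariant $V\in D^{1,2}(\R^n)$. Minimizers of this kind were introduced by Clapp \cite{Clapp}.

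\medskip\noindent\textbf{Step 1.} We claim that every $V\in\Sigma$ that attains $S_\ell$ satisfies
\begin{equation}\label{large}
Q(W_x,V)\ge\frac{(\tau^2-1)\ell^2}{3m}\int V^2\qquad\text{for }x\in\mathcal F.
\end{equation}
Consider tangent vectors $\mathbf a=(X,a)$ and $\mathbf b=(Y,b)$ in $\C^m\times\R^{n-2m}$, where the first real coordinate is along the Hopf fiber. Set $L_j=a_jY-b_jX$. O'Neill's formulas \cite[Chapter 9]{Besse} give
$$\mathrm{Rm}(\mathbf a,\mathbf b,\mathbf a,\mathbf b)=|X\wedge Y|^2+\tau^2|L_1|^2-3(\tau^2-1)\langle iX,Y\rangle^2.$$
It follows that $(\tau^2-1)^{-1}W(\mathbf a,\mathbf b,\mathbf a,\mathbf b)$ equals
$$\frac3{2m-1}|X\wedge Y|^2-3\langle iX,Y\rangle^2$$
if $n=2m+1$, and
$$\frac{3m+2}{m(2m+1)}|X\wedge Y|^2-3\langle iX,Y\rangle^2+\frac{m+1}{m(2m+1)}\big(|L_1|^2+|L_2|^2-2m|a\wedge b|^2\big)$$
if $n=2m+2$. Indeed, these tensors have zero Ricci contraction, and after multiplication by $\tau^2-1$ they differ from $\mathrm{Rm}$ by the Kulkarni--Nomizu product of $g$ with a diagonal tensor.

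If $n=2m+2$, then $V$ is radial in the $\R^2$ variable after a translation, which does not change $Q$. This is the reflection argument of \cite{Maris}. For each direction in $\R^2$, choose an orthogonal hyperplane that bisects $\int|V|^\crit$. The two even reflections of $V$ across it are equivariant and have the same $L^\crit$ norm as $V$. Their Dirichlet energies have average $\int|\nabla V|^2$. So both are minimizers, hence solutions, and they equal $V$ by unique continuation. All these hyperplanes of symmetry contain the barycenter of $|V|^\crit$, which gives the radial symmetry.

Now take $\mathbf a=y$ and $\mathbf b=\nabla V(y)$. Then $\langle iX,Y\rangle=0$ by equivariance, $a\wedge b=0$, and $|X\wedge Y|^2\ge(\partial_\vartheta V)^2$. In both cases the coefficient of $|X\wedge Y|^2$ is at least $1/m$. So \eqref{large} follows from \eqref{wirt}.

\medskip\noindent\textbf{Step 2: a penalized problem.} Fix $x_0\in\mathcal F$ and a constant potential $h_0$ in a bounded interval. Let $d=d_g(x_0,\cdot)$. We take $\ell$ large, depending only on $M$ and on this interval. In particular, by \eqref{large}, we may assume that
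\begin{equation}\label{Fpos}
(h_0-c_nS_g)\int V^2+Q(W_{x_0},V)\ge\int V^2
\end{equation}
for every $V\in\Sigma$ attaining $S_\ell$.

Let $p=\crit-\ve$, with $\ve\to0$ along a sequence, and let $K=nS_\ell$. Since $p$ is subcritical, there is an equivariant $v_\ve$ with $\|v_\ve\|_p=1$ that minimizes
$$\int(|\nabla v|^2+h_0v^2)+\ve^{-1}\Big(\int v^2-K\ve\Big)_+^2.$$
Test functions concentrated at $x_0$, at a scale that is a small multiple of $\sqrt\ve$, show that the minimum is at most $S_\ell+o(1)$. Hence $\|v_\ve\|_2\to0$ and $\limsup\|\nabla v_\ve\|_2^2\le S_\ell$. Also $\liminf\|v_\ve\|_\crit\ge1$, by H\"older's inequality.

Apply the profile decomposition \cite{Solimini,Gerard} to $(v_\ve)$. The center of each profile lies within a bounded multiple of its radius from $\mathcal F$. Otherwise the circle action would produce arbitrarily many disjoint copies of that profile. So the centers can be taken in $\mathcal F$, and the profiles are equivariant. Their $L^\crit$ norms $\alpha_j$ satisfy $\sum\alpha_j^2\le1\le\sum\alpha_j^\crit$.

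There is therefore exactly one profile. It attains $S_\ell$, the decomposition holds in $H^1$, and the penalization tends to $0$. The condition $\|v_\ve\|_p=1$ gives $\mu_\ve^\ve\to1$, where $\mu_\ve$ is the radius. The isometries that commute with the symmetries act transitively on $\mathcal F$, so we may assume that the center is $x_0$.

The Euler--Lagrange equation is
$$\Delta_gv_\ve+(h_0+t_\ve)v_\ve=\nu_\ve|v_\ve|^{p-2}v_\ve,\qquad t_\ve=2\ve^{-1}\Big(\int v_\ve^2-K\ve\Big)_+\ge0.$$
Since the penalization tends to $0$, so does $t_\ve\int v_\ve^2$, and hence $\nu_\ve\to S_\ell$. The function $u_\ve=\nu_\ve^{1/(p-2)}v_\ve$ thus solves \eqref{eq} with potential $h_0+t_\ve$. Moreover $u_\ve=B_\ve+o(1)$ in $H^1$, for a bubble whose profile $V\in\Sigma$ attains $S_\ell$. In particular $\|V\|_\crit^{\crit-2}=S_\ell$.

\medskip\noindent\textbf{Step 3.} We claim that $t_\ve=0$ for small $\ve$, and that
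\begin{equation}\label{fast}
\int d^6u_\ve^2\le C\mu_\ve^8.
\end{equation}
Since $t_\ve\ge0$, \eqref{epsreg} applies to $u_\ve$ uniformly. It gives $d^2|u_\ve|^{p-2}\le C$ on $M$, and $d^2|u_\ve|^{p-2}\le1$ on $\{d\ge R\mu_\ve\}$ for some fixed $R$. For any Lipschitz function $\psi$,
$$\int|\nabla(\psi u_\ve)|^2+(h_0+t_\ve)\int\psi^2u_\ve^2=\int|\nabla\psi|^2u_\ve^2+\int\psi^2|u_\ve|^p.$$
The choice $\psi=d$ gives
\begin{equation}\label{cacc}
\int d^2|\nabla u_\ve|^2+t_\ve\int d^2u_\ve^2\le C\int u_\ve^2.
\end{equation}
The Killing field $\partial_\vartheta$ vanishes at $x_0$ and preserves $d$. So $|\partial_\vartheta|\le C_1d$, and \eqref{wirt} gives $\int|\nabla v|^2\ge C_1^{-2}\ell^2\int d^{-2}v^2$ for equivariant $v$. The choice $\psi=d^4$ then gives
$$\big(C_1^{-2}\ell^2-17-|h_0|\,\mathrm{diam}(M)^2\big)\int d^6u_\ve^2\le\int_{\{d\le R\mu_\ve\}}d^8|u_\ve|^p\le C\mu_\ve^8.$$
This proves \eqref{fast} for $\ell$ large. It follows that $\mu_\ve^{-2}\int u_\ve^2\to\int V^2$.

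Suppose now that $t_\ve>0$ along a subsequence, so that $\int v_\ve^2>K\ve$. Apply \eqref{poho} to $X_{x_0}$ multiplied by a fixed cutoff. This field satisfies $\dive X\ge n-Cd^2$ and $|\cL X|+d|\nabla\cL X|\le Cd^2$ on $M$, and $S_g$ is constant. With \eqref{cacc} we get
$$t_\ve\int u_\ve^2\le C\Big(\ve+\int u_\ve^2\Big).$$
Hence $t_\ve$ is bounded, and we may assume that it converges. Theorem \ref{th:balance} now applies. Together with \eqref{Fpos}, it gives $\gamma_n\Lambda\int|V|^\crit\ge\int V^2$. Therefore
$$\lim\frac1\ve\int v_\ve^2=\frac{\int V^2}{\Lambda\|V\|_\crit^2}\le\gamma_nS_\ell<K.$$
This is a contradiction, so $t_\ve=0$.

\medskip\noindent\textbf{Step 4: general potentials.} Let $h\in C^1(M)$. Since $M$ is homogeneous, we may assume that $x_0$ is a critical point of $h$. For each $\beta\in(0,1)$ there is then $\tilde h$, equal to a constant $h_0$ near $x_0$, with $\|\tilde h-h\|_{C^1}\le\beta$. After adding a small constant we may assume that $\Delta_g+\tilde h$ is injective. The integer $\ell$ can be chosen independently of $\beta$.

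Let $u_\ve$ be the solutions found above for the potential $h_0$. By \eqref{fast},
$$\|(\tilde h-h_0)u_\ve\|_2=O(\mu_\ve^4).$$
The profile $V$ may be degenerate, so we absorb the Lagrange multipliers into the potential.

Let $Z_1,\dots,Z_l$ be a basis of $K_V$. The functions $VZ_j$ are independent, because an element $Z\in K_V$ with $VZ=0$ is harmonic and hence zero. So there are $\psi_j\in C_c^\infty(\R^n)$ with $\int\psi_jVZ_i=\delta_{ij}$. Set $\psi_{j,\ve}=\mu_\ve^{-2}\psi_j(\mu_\ve^{-1}\exp_{x_0}^{-1}(\cdot))$. These functions are bounded in $L^{n/2}$, and their $C^1$ norms are $O(\mu_\ve^{-3})$.

We solve for $(\phi,c)$ in
$$\Delta_g(u_\ve+\phi)+\Big(\tilde h+\sum_jc_j\psi_{j,\ve}\Big)(u_\ve+\phi)=|u_\ve+\phi|^{p-2}(u_\ve+\phi),\qquad\int\psi_{j,\ve}u_\ve\phi=0.$$
Lemma \ref{lem:linear}, applied to the forms $\phi\mapsto\int\psi_{j,\ve}u_\ve\phi$, inverts the linearization at $(0,0)$. By \eqref{holder} and the contraction principle, there is a solution with $\|\phi\|_{H^1}+|c|=O(\mu_\ve^4)$. The new potential differs from $\tilde h$ by $O(\mu_\ve)$ in $C^1(M)$.

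Finally, let $\beta\to0$, and choose $\ve$ small enough for each $\beta$. We obtain a sequence satisfying \eqref{eq} and \eqref{hyp}, with $\|u_k\|_2\to0$ and $\|\nabla u_k\|_2^2\to S_\ell^{n/2}>0$. It is not precompact in $C^2(M)$, so $h$ is not stable. \qed

\end{document}
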